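# The sharp pull-in voltage and finite-time touchdown in the free boundary model of electrostatic actuation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-dimensional free boundary problem for an elastic membrane attracted to a grounded plate. For every aspect ratio $\varepsilon$ we prove that there is a sharp pull-in threshold $\lambda^*$ for the voltage parameter $\lambda$. There are at least two steady states below $\lambda^*$, at least one at $\lambda^*$, and none above. Above $\lambda^*$, every solution of the evolution problem becomes singular in finite time. Every finite-time singularity is a contact of the membrane with the fixed boundary, and for $\lambda\varepsilon^2\le 2/3$ it is a touchdown on the plate. A sharp threshold also exists for the planar soap film. The main tools are a comparison principle for the cumulative electrostatic force and a borderline regularity estimate.

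## 1. Introduction

A membrane $z=u(t,x)$, $|x|<1$, is held at potential $1$ above a grounded plate $z=-1$. The standard free boundary model of such a microelectromechanical system (MEMS) is

$$u_t-u_{xx}=-\lambda\,(\varepsilon^2\psi_x^2+\psi_z^2)\big|_{z=u},\qquad u(t,\pm1)=0,\qquad u(0)=u^0,\tag{1.1}$$

$$\varepsilon^2\psi_{xx}+\psi_{zz}=0\ \text{ in }\Omega(u)=\{|x|<1,\ -1<z<u\},\qquad \psi=\frac{1+z}{1+u}\ \text{ on }\partial\Omega(u).\tag{1.2}$$

Here $\varepsilon>0$ is the aspect ratio and $\lambda>0$ is proportional to the square of the voltage. Replacing $u_{xx}$ by $(u_x/\sqrt{1+\varepsilon^2u_x^2})_x$ gives the *planar soap film* model of [ELW15]. Schmitz's soap film bridge [S] is its axisymmetric counterpart.

Fix $q>2$ and $u^0\in W^2_q$ with $u^0(\pm1)=0$ and $u^0>-1$. By [ELW14, Theorem 1.1], problem (1.1)–(1.2) has a unique maximal solution $u\in C^1([0,T),L_q)\cap C([0,T),W^2_q)$ with $u>-1$. Moreover,

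$$T<\infty\quad\Longrightarrow\quad \inf_{t<T}\min_x\,(1+u)=0\quad\text{or}\quad\sup_{t<T}\|u(t)\|_{W^2_q}=\infty.\tag{1.3}$$

A *steady state* is a time-independent solution in this class.

### Previous results

For $\varepsilon=0$ the force is $(1+u)^{-2}$. The comparison principle then gives a sharp pull-in voltage, with touchdown above it [EGG]. For $\varepsilon>0$ the force is nonlocal and is not monotone in $u$. The same picture is conjectured in the survey [LW17, §1.3] and supported by numerics [FS]. To my knowledge, the best previous results are the following.

- Steady states exist for small $\lambda$ and do not exist for large $\lambda$ [LW13, ELW14, ELW15]. It was not known whether the two ranges meet.
- For sufficiently large $\lambda$ one has $T<\infty$ [ELW14, LW18a], but the alternative in (1.3) was unresolved. Escher, Laurençot and Walker conjectured that touchdown occurs [ELW14]. The question is listed as open in [LW18b, Remark 2.3].
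- For the different model with a fourth-order bending term, singularities are touchdowns [LW14, LW18b], and two steady states exist along a sequence $\lambda_j\to0$ [LW16].
- For the bridge, Schmitz [S] proves by Fourier analysis that the deflection is monotone in $\lambda$ near the stable cylinder. She notes that the nonlocal term most likely precludes a maximum principle.

### New results

**Theorem A (sharp pull-in voltage).** *For every $\varepsilon>0$ there is $\lambda^*=\lambda^*(\varepsilon)\in(0,\pi^2/27]$ with the following properties.*

1. *Problem (1.1)–(1.2) has no steady state for $\lambda>\lambda^*$, at least one for $\lambda=\lambda^*$, and at least two for $0<\lambda<\lambda^*$.*
2. *Whenever steady states exist, there is an even one, $U_\lambda$, such that $U_\lambda\ge u$ for every even steady state $u$, and $\min U_\lambda\ge\min u$ for every steady state $u$. If $0<\mu<\lambda$, then $U_\mu>U_\lambda$ in $(-1,1)$.*
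3. *The second steady state $V_\lambda$ can be chosen so that $\min V_\lambda\to-1$ as $\lambda\to0$.*

*The planar soap film also has a threshold in $(0,\pi^2/27]$ below which steady states exist and above which they do not, and statement 2 holds for it.*

**Theorem B (global solutions).** *If $T=\infty$, then $\inf(1+u)>0$ and $u(t)$ is bounded in $W^2_q$. Every $C^1$ limit point of $u(t)$ as $t\to\infty$ is a steady state. In particular, if $\lambda>\lambda^*$, then $T<\infty$ for every initial value.*

**Theorem C (singularities are contacts).** *Let*
$$\Gamma=\big([-1,1]\times\{-1\}\big)\cup\Big\{(\pm1,z):\ -1\le z\le-\frac{2}{3\lambda\varepsilon^2}\Big\}.$$
*If $T<\infty$, then $\operatorname{dist}(\operatorname{graph}u(t),\Gamma)\to0$ as $t\to T$. In particular, if $T<\infty$ and $\lambda\varepsilon^2\le2/3$, then $\min_x u(t,x)\to-1$.*

**Corollary.** *If $\lambda^*<\lambda\le 2/(3\varepsilon^2)$, then every solution touches down on the plate in finite time.*

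This range is nonempty for all $\varepsilon\le4/3$. For $\varepsilon=0.01$ it extends beyond $10^4\lambda^*$. No symmetry or sign condition is imposed on steady states or initial values.

**What is not proved.** For $\lambda\varepsilon^2>2/3$, I do not exclude contact with a side wall. This restriction may be genuine. Formally, a steep membrane at distance $y$ from a wall feels the force $\lambda\varepsilon^2u^2/y^2$, which is critical for the parabolic scaling. I also do not prove that the solution starting from rest is global for all $\lambda<\lambda^*$. The axisymmetric bridge is not covered.

**Method.** Although the force is not monotone in the deflection, its primitive is monotone in the *slope* (Lemma 2.2). This gives a monotone iteration for even profiles. A nodal domain argument then shows that every steady state, even or not, supplies a barrier for this iteration. For the dynamics, the energy controls the force only in $L_1$, which just fails to bound the slope. A logarithmic gain in the decay of the potential closes this gap after two iterations.

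The classical devices used are von Mises coordinates, the Rellich identity, Carleman's differential inequality, the sliding method [BN], and the fixed point index in cones [A].

## 2. The force potential and a comparison principle

From now on we replace $(x,t,\lambda)$ by $(x/\varepsilon,\,t/\varepsilon^2,\,\lambda\varepsilon^2)$. Then $x\in I=(-L,L)$ with $L=1/\varepsilon$, the potential $\psi$ is harmonic, and
$$u_t-u_{xx}=-\lambda g(u),\qquad g(u)(x)=|\nabla\psi(x,u(x))|^2.$$
The potential equals $1$ on the graph, $0$ on the plate, and $1+z$ on the walls $x=\pm L$. Hence $0\le\psi\le1$. All constants may depend on $L$.

Let $\mathcal A$ be the set of $u\in\bigcup_{0<\alpha<1}C^{1,\alpha}(\bar I)$ with $u(\pm L)=0$ and $u>-1$.

**Lemma 2.1.** *On the set of $u\in\mathcal A$ with $\|u\|_{C^{1,\alpha}}\le K$ and $1+u\ge\kappa$,*
$$\|\psi\|_{C^{1,\beta}(\overline{\Omega(u)})}+\|g(u)\|_{C^\beta(\bar I)}\le C,$$
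*where $\beta,C>0$ depend only on $\alpha,K,\kappa$. On this set, $g$ is continuous with respect to uniform convergence. Moreover, $\psi_z>0$ on $\overline{\Omega(u)}$.*

*Proof.* The function $h=\psi-1-z$ vanishes on the walls and the plate, so odd reflection handles the lower corners. Away from the corners, use the boundary $C^{1,\alpha}$ estimate [GT, Corollary 8.36].

Consider the upper corner $Q=(L,0)$; the other is symmetric. The domain lies in the sector $\{x<L,\ z<K(L-x)\}$, whose opening is some $\omega<\pi$. Take polar coordinates $(r,\vartheta)$ at $Q$, with $\vartheta=0$ on the bisector. Choose $\beta\le\alpha$ with $(1+\beta)\omega<\pi$.

The harmonic function $k=h+u'(L)(x-L)$ is $O(r^{1+\alpha})$ on the boundary. The barrier $Cr^{1+\beta}\cos((1+\beta)\vartheta)$ therefore gives $|k|\le Cr^{1+\beta}$. On each dyadic annulus about $Q$, the rescaled boundary estimate gives $|\nabla k|\le Cr^\beta$ and $[\nabla k]_{C^\beta}\le C$. This proves the bound.

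Continuity follows from the Arzelà–Ascoli theorem and uniqueness for the Dirichlet problem. Finally, $\psi_z=1$ on the walls. On the plate and the graph, $\psi_z>0$ by Hopf's lemma, which holds on $C^{1,\alpha}$ boundaries. The minimum principle completes the proof. ∎

The fields
$$Z=(2\psi_x\psi_z,\ \psi_z^2-\psi_x^2),\qquad Z^\perp=(\psi_z^2-\psi_x^2,\ -2\psi_x\psi_z)$$
are divergence free and have length $|\nabla\psi|^2$. On the graph, $\psi_x=-u'\psi_z$. Their outward fluxes through the graph are therefore $g\,dx$ and $u'g\,dx$, respectively.

Since $Z$ is divergence free, $Z^\perp=\nabla\xi$ for a function $\xi$, unique up to a constant. We call $\xi$ a *force potential* of $u$.

Let $R=\bar I\times[0,1]$, and define $v\in C^1(R)$ by $\psi(x,v(x,s))=s$. Then
$$v(x,0)=-1,\qquad v(x,1)=u(x),\qquad v(\pm L,s)=s-1.$$
We regard $\xi$ as a function of $(x,s)\in R$. From $v_s=1/\psi_z$ and $v_x=-\psi_x/\psi_z$ we obtain

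$$\xi_x=\frac{1+v_x^2}{v_s^2}=|\nabla\psi|^2>0,\qquad \xi_s=\frac{2v_x}{v_s}=-2\psi_x.\tag{2.1}$$

In particular, $\xi_x(\cdot,1)=g(u)$. If $u$ is even, we can and do normalize $\xi(0,\cdot)=0$. Then $\xi(x,1)=\int_0^xg(u)$.

System (2.1) says that $(\xi_s,-\xi_x)=\nabla F(\nabla v)$, where $F(p_1,p_2)=(1+p_1^2)/p_2$. The Hessian of $F$ is positive definite on $\{p_2>0\}$.

Take $u,\tilde u\in\mathcal A$, and put $\eta=v-\tilde v$ and $\chi=\xi-\tilde\xi$. Then $(\chi_s,-\chi_x)=A\nabla\eta$, where $A=\int_0^1D^2F(\nabla\tilde v+\theta\nabla\eta)\,d\theta$. Equivalently,

$$M\nabla\chi=(-\eta_s,\eta_x),\qquad M=A/\det A.\tag{2.2}$$

The matrix $M$ is continuous, symmetric and positive definite on $R$. The right side of (2.2) is divergence free, and $\eta$ vanishes on the bottom and sides of $R$. Hence, for every Lipschitz function $\varphi$ on $R$,

$$\int_RM\nabla\chi\cdot\nabla\varphi=\int_I(u'-\tilde u')\,\varphi(x,1)\,dx.\tag{2.3}$$

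**Lemma 2.2 (comparison).** *If $u'\le\tilde u'$ on $[0,L]$ and $\xi(0,\cdot)\le\tilde\xi(0,\cdot)$, then $\xi\le\tilde\xi$ on $[0,L]\times[0,1]$.*

*Proof.* The function $\varphi=\chi_+\mathbf 1_{\{x>0\}}$ is Lipschitz. By (2.3), $\int_R M\nabla\varphi\cdot\nabla\varphi\le0$. Thus $\varphi=0$. ∎

The electrostatic energy is $E(u)=\int_{\Omega(u)}|\nabla\psi|^2=\int_RF(\nabla v)$. Convexity of $F$ and the divergence theorem give

$$E(\tilde u)-E(u)\ \ge\ \int_R(\xi_s,-\xi_x)\cdot\nabla(\tilde v-v)\ =\ -\int_Ig(u)(\tilde u-u).\tag{2.4}$$

## 3. Estimates for the force

In this section $u\in\mathcal A$ and $1+u\ge\kappa$, where $0<\kappa\le1$. Let $w=1-\psi$, extended by zero above the graph. It is Lipschitz, nonnegative and subharmonic in $I\times(-1,\infty)$. Put
$$\ell(r)=1+\log_+(1/r),\qquad m_u(r)=\sup\Big\{\int_Jg(u):\ J\subset I\text{ an interval},\ |J|\le r\Big\}.$$

**Lemma 3.1 (non-concentration).** *Suppose that $0\le a\le1$ and*

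$$|u(x)-u(x')|\le K|x-x'|\,\ell(|x-x'|)^a\qquad\text{for all }x\ne x'.\tag{3.1}$$

*Then, with $c,C>0$ depending only on $a,K,\kappa$,*
$$m_u(r)\le Ce^{-cN(r)}\quad(0<r\le1),\qquad\text{where}\quad N(r)=\int_r^1\frac{d\rho}{\rho\,\ell(\rho)^a}.$$
*In particular, $m_u(r)\le Cr^c$ when $a=0$.*

*Proof.* Note that $N(r)\le\log(1/r)$ and $N(\sqrt r)\ge N(r)/2$. For $x_0\in I$ put
$$P=(x_0,u(x_0)),\qquad y=L-|x_0|,\qquad\rho_0=\tfrac14\min(1,\kappa/L)\,y,\qquad D(\rho)=\int_{B_\rho(P)}|\nabla w|^2.$$
The disc $B_{2\rho_0}(P)$ meets neither the walls nor the plate.

*Step 1: the initial scale.* Let $Q$ be the nearer of the points $(\pm L,0)$. The domain lies in a half-plane with $Q$ on its boundary. Use polar coordinates at $Q$ with $|\vartheta|\le\pi/2$. The barrier $Cr^{3/4}\cos(3\vartheta/4)$ gives $w\le Cr^{3/4}$. Since $|P-Q|\le Cy\,\ell(y)$, Caccioppoli's inequality yields
$$D(\rho_0)\le C\,(y\,\ell(y))^{3/2}\le C\rho_0^{5/4}.$$

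*Step 2: decay.* Let $\rho\le\rho_0$ and $\vartheta_0=c_1\ell(\rho)^{-a}$, with $c_1\in(0,1)$ small. Since $\ell(\rho\vartheta_0)\le(2+\log(1/c_1))\,\ell(\rho)$, we have
$$K\rho\vartheta_0\,\ell(\rho\vartheta_0)^a\le Kc_1\big(2+\log(1/c_1)\big)\rho<\rho/2.$$
So the arc of $\partial B_\rho(P)$ within angle $\vartheta_0$ of the upward vertical lies above the graph, and $w$ vanishes on it.

Apply Wirtinger's inequality on the complementary arc. Writing $w_\tau$ for the tangential derivative, we get for almost every $\rho$
$$D(\rho)=\int_{\partial B_\rho}w\,w_\rho\le2\Big(1-\frac{\vartheta_0}\pi\Big)\rho\,\|w_\tau\|_{L_2(\partial B_\rho)}\|w_\rho\|_{L_2(\partial B_\rho)}\le\Big(1-\frac{\vartheta_0}\pi\Big)\rho D'(\rho).$$
Thus $(\log(D/\rho))'\ge c/(\rho\,\ell(\rho)^a)$ for some $c\in(0,1/4]$. Integrating and using Step 1,
$$D(\rho)/\rho\le C\rho_0^{1/4}e^{-c(N(\rho)-N(\rho_0))}\le C\min\{y^{1/4},e^{-cN(\rho)}\}.$$

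*Step 3: from energy to force.* Multiply $Z$ by a cutoff supported in $B_\rho(P)$ and equal to $1$ on $B_{\rho/2}(P)$. The divergence theorem gives

$$\int_{\{x:\,(x,u(x))\in B_{\rho/2}(P)\}}g(u)\,dx\le C\,\frac{D(\rho)}{\rho}\le C\min\{y^{1/4},e^{-cN(\rho)}\}.\tag{3.2}$$

*Step 4: covering.* For small $y$, cover $\{y\le L-|x|\le2y\}$ by $Cy^{-1/8}$ subintervals of length $y^{9/8}$. By (3.1), the graph over each lies in a disc $B_{\rho_0/2}(P)$. By (3.2), each carries force at most $Cy^{1/4}$. Summing over dyadic values of $y$ gives
$$\int_{\{L-|x|\le y\}}g(u)\le Cy^{1/8}.$$

Now let $|J|\le r$ with $r$ small. If $J\subset\{L-|x|\le r^{1/4}\}$, then $\int_Jg(u)\le Cr^{1/32}$. Otherwise choose $x_0\in J$ with $y>r^{1/4}$, and take $\rho=\sqrt r\le\rho_0$. The graph over $J$ lies in $B_{\rho/2}(P)$, so (3.2) gives $\int_Jg(u)\le Ce^{-cN(r)/2}$. Larger $r$ follow by subdividing $J$. ∎

**Lemma 3.2 (total force).** *We have $\int_Ig(u)\le C(\kappa)\,(1+\|u'\|_2^2)$.*

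*Proof.* Since $\psi_z=1$ on the walls, the divergence theorem for $Z$ gives
$$\int_Ig(u)=\int_I\psi_z(x,-1)^2\,dx+2\int_{-1}^0\big(\psi_x(-L,z)-\psi_x(L,z)\big)\,dz.$$
The maximum principle gives $0\le\psi\le(1+z)/\kappa$, so the first term is at most $2L/\kappa^2$. By symmetry it suffices to bound the contribution of the left wall from above.

Write $y=x+L$ and $\zeta=-z$. Extend $u$ by zero and set
$$\Phi(y)=y+\max_{[-L,\,-L+y]}(-u),\qquad d=\Phi^{-1}.$$
Then $1\le\Phi'\le1+|u'|$, so $d$ is $1$-Lipschitz and $d(\zeta)\le\zeta$. Points with $0<\zeta<1$ and $0<y<\min(d(\zeta),2L)$ lie in $\Omega(u)$.

Fix $\zeta\in(0,1)$ and extend $h=\psi-1-z$ oddly across the plate. Then $h$ is harmonic in the half-disc of radius $\rho=\min(d(\zeta)/2,L)$ about $(-L,-\zeta)$, and it vanishes on the diameter.

Also $h\le2\zeta$ in this half-disc. Indeed, $h\le-z$ above the plate. Below the plate $h\le1$, and the half-disc reaches there only if $\zeta>2/3$. Comparison with the harmonic measure of the semicircle now gives
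$$\psi_x(-L,-\zeta)\le C\zeta/\rho\le C\big(1+\zeta/d(\zeta)\big).$$
Finally, Hardy's inequality gives
$$\int_0^1\frac{\zeta}{d(\zeta)}\,d\zeta=\int_0^{d(1)}\frac{\Phi\Phi'}{y}\,dy\le2\int_0^1\Phi'^2\,dy\le C(1+\|u'\|_2^2).\qquad∎$$

**Corollary 3.3.** *Suppose $|u'|\le K$ and $u''=\mu g(u)+f$, where $0\le\mu\le K$ and $\|f\|_2\le1$. Then $\|g(u)\|_{C^\beta}\le C$, with $\beta,C>0$ depending only on $K,\kappa$.*

*Proof.* Lemma 3.1 with $a=0$ and the equation bound $u'$ in a Hölder norm. Now apply Lemma 2.1. ∎

## 4. The admissible voltages form an interval

We treat both models together. Steady states are the $u\in\mathcal A$ with

$$\big(\Theta(u')\big)'=\lambda g(u),\qquad\text{where }\ \Theta(p)=p\ \text{ or }\ \Theta(p)=p/\sqrt{1+p^2}.\tag{4.1}$$

They are strictly convex and, by Lemma 2.1, belong to $C^{2,\beta}(\bar I)$. By Schauder theory, their functions $v$ and $\xi$ are $C^2$ on $I\times[0,1]$.

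Call $\bar u\in\mathcal A$ a *$\lambda$-barrier* if it has a force potential $\bar\xi$ with
$$\bar\xi(0,\cdot)\ge0\ \text{ on }[0,1],\qquad\Theta(\bar u')\ge\lambda\bar\xi(\cdot,1)\ \text{ on }[0,L].$$
A barrier need not be even.

**Proposition 4.1.** *If $\bar u$ is a $\lambda$-barrier and $0<\mu\le\lambda$, there is an even steady state $U_\mu$ with parameter $\mu$. It does not depend on $\bar u$, and*

$$0\le\Theta(U_\mu')\le\frac\mu\lambda\,\Theta(\bar u')\quad\text{on }[0,L].\tag{4.2}$$

*Proof.* Let $\mathcal K$ be the set of even $u\in\mathcal A$ with $0\le u'\le\bar u'$ on $[0,L]$. It contains $0$, because $\bar\xi\ge0$ for $x\ge0$. For $u\in\mathcal K$, Lemma 2.2 gives

$$0\le\mu\int_0^xg(u)\le\mu\bar\xi(x,1)\le\frac\mu\lambda\Theta(\bar u'(x)),\qquad0\le x\le L.\tag{4.3}$$

We may therefore define an even function $S_\mu u$, vanishing at $\pm L$, by
$$\Theta\big((S_\mu u)'(x)\big)=\mu\int_0^xg(u).$$
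On $[0,L]$ it satisfies $0\le(S_\mu u)'\le\bar u'$, and hence $S_\mu u\ge\bar u>-1$. So $S_\mu$ maps $\mathcal K$ into itself. By Lemma 2.2 it preserves the ordering of slopes on $[0,L]$. Hence the slopes of $u_n=S_\mu^n0$ on $[0,L]$ increase with $n$.

Functions in $\mathcal K$ are uniformly Lipschitz and uniformly separated from $-1$. Lemma 3.1 with $a=0$ thus bounds $u_{n+1}=S_\mu u_n$ in some $C^{1,\alpha}$. So $u_n$ converges in $C^1$ to some $U_\mu\in\mathcal K$. By Lemma 2.1, $U_\mu=S_\mu U_\mu$. Inequality (4.2) follows from (4.3). ∎

**Proposition 4.2.** *If $u$ is any steady state with parameter $\lambda$, then $u(x)$ or $u(-x)$ is a $\lambda$-barrier.*

*Proof.* Normalize $\xi$ so that $\Theta(u')=\lambda\xi(\cdot,1)$. The mirror image $\tilde u(x)=u(-x)$ has force potential $\tilde\xi(x,s)=-\xi(-x,s)$, and $\Theta(\tilde u')=\lambda\tilde\xi(\cdot,1)$. So it suffices to show that $\xi(0,\cdot)$ does not change sign.

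The function $\chi=\xi-\tilde\xi$ is even in $x$, and $\chi(0,\cdot)=2\xi(0,\cdot)$. A *nodal domain* is a component of $\{\chi>0\}$ or $\{\chi<0\}$ in the closed rectangle $R$. It is relatively open and path connected.

*(a) Every nodal domain $\mathcal N$ meets the top $\{s=1\}$.* Otherwise the Lipschitz function $\varphi=\chi\mathbf 1_{\mathcal N}$ vanishes on the top. Then (2.3) gives $\nabla\varphi=0$, so $\varphi=0$, a contradiction.

*(b) Every nodal domain $\mathcal N$ meets a side $\{x=\pm L\}$.* Suppose not. Exchanging $u$ and $\tilde u$ if necessary, assume $\xi<\tilde\xi$ in $\mathcal N$.

For $(x,s)\in\mathcal N$ there is a first $x_1\in(x,L]$ with $\chi(x_1,s)=0$. Both potentials increase strictly in $x$, so
$$\xi(x,s)<\tilde\xi(x,s)<\tilde\xi(x_1,s)=\xi(x_1,s).$$
Hence there is a unique $\tau=\tau(x,s)\in(0,L-x)$ with $\xi(x+\tau,s)=\tilde\xi(x,s)$.

The function $\tau$ is continuous on $\mathcal N$. Since $\tau\le|\chi|/\min\xi_x$, it tends to zero at the relative boundary of $\mathcal N$. So it attains a maximum $\tau_0>0$ on a compact subset of $\mathcal N$. Choose a maximum point $(x_0,s_0)$ with $x_0$ as large as possible. Both $x_0$ and $x_0+\tau_0$ lie in $I$.

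Near $(x_0,s_0)$ define
$$\hat\chi(x,s)=\xi(x+\tau_0,s)-\tilde\xi(x,s),\qquad\hat\eta(x,s)=v(x+\tau_0,s)-\tilde v(x,s).$$
Then $\hat\chi\ge0$ and $\hat\chi(x_0,s_0)=0$. System (2.1) is translation invariant. As in (2.2), we therefore have $\hat M\nabla\hat\chi=(-\hat\eta_s,\hat\eta_x)$ for a positive definite $C^1$ matrix $\hat M$. In particular, $\operatorname{div}(\hat M\nabla\hat\chi)=0$.

If $s_0\in\{0,1\}$, the conormal derivative of $\hat\chi$ at $(x_0,s_0)$ is $\pm\hat\eta_x(x_0,s_0)$. This vanishes for $s_0=0$, because $\hat\eta=0$ on the bottom. It also vanishes for $s_0=1$, because
$$\Theta(u'(x_0+\tau_0))-\Theta(\tilde u'(x_0))=\lambda\hat\chi(x_0,1)=0.$$
In all cases, the strong maximum principle and Hopf's lemma give $\hat\chi\equiv0$ near $(x_0,s_0)$. Then $\tau\equiv\tau_0$ near this point, contrary to the choice of $x_0$.

*(c) Conclusion.* Suppose $\chi(0,\cdot)$ takes both signs. Then two distinct nodal domains $\mathcal N_1,\mathcal N_2$ meet the axis $x=0$, and both are symmetric about it. By (b), $\mathcal N_i$ contains a pair of points $(\pm L,s_i)$. Say $s_1<s_2$.

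The set $\mathcal N_2$ contains a path from $(-L,s_2)$ to $(L,s_2)$. By (a), $\mathcal N_1$ contains a path from $(L,s_1)$ to the top. Two such paths in a rectangle must intersect, a contradiction. ∎

Let $\Lambda$ be the set of $\lambda>0$ for which (4.1) has a solution. By the two propositions, $\lambda\in\Lambda$ implies $(0,\lambda]\subset\Lambda$.

The even function $\bar u=(x^2/L^2-1)/2$ satisfies $\bar\xi(x,1)\le Cx$ and $\Theta(\bar u')\ge cx$ on $[0,L]$. It is thus a barrier for small $\lambda$, and $\Lambda\neq\emptyset$.

Statement 2 of Theorem A follows from (4.2). Take for $\bar u$ a steady state or its mirror image, and integrate the resulting slope inequality from $x$ to $L$. This gives $U_\mu\ge\bar u$ on $[0,L)$, with strict inequality if $\mu<\lambda$. In particular, $\min U_\lambda=U_\lambda(0)\ge\bar u(0)$.

**Lemma 4.3.** *The number $\lambda^*=\sup\Lambda$ is at most $\pi^2/(27L^2)$.*

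*Proof.* Let $u=U_\lambda$. Since $u\le0$, we have $\psi\ge1+z$, and so $\psi_x\le0$ on the right wall. On the right half of the graph, $\psi_x=-u'\psi_z\le0$. On the axis and the plate, $\psi_x=0$. By the maximum principle, $\xi_s=-2\psi_x\ge0$ for $x\ge0$.

For $0\le x\le L$, (2.1) and Jensen's inequality now give
$$u'(x)\ge\lambda\xi(x,1)\ge\lambda\int_0^1\xi(x,s)\,ds\ge\lambda\int_0^x\!\!\int_0^1v_s^{-2}\ge\lambda\int_0^x(1+u)^{-2}\ge\frac{27\lambda}4\int_0^x(-u).$$
Multiply by $\sin kx$ with $k=\pi/(2L)$, and integrate by parts over $(0,L)$. Both sides become multiples of $\int_0^L(-u)\cos kx>0$, and we obtain $k^2\ge27\lambda/4$. ∎

In the original units the bound is $\pi^2/27$. This proves the assertions about the soap film. From now on $\Theta(p)=p$.

## 5. Compactness and multiplicity

The total energy is $\mathcal E(u)=\frac12\|u'\|_2^2-\lambda E(u)$. We first prove an inequality of Ambrosetti–Rabinowitz type.

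**Lemma 5.1.** *For all $u\in\mathcal A$ we have $\int_I(-u)\,g(u)\ge\frac{12}5E(u)-C$, where $C$ depends only on $L$.*

*Proof.* Let $z_-=\max(-z,0)$. Put $w_1=\min(w,z_-)$ for $z\ge-1$, and $w_1=z_-$ for $z\le-1$. This function is Lipschitz, equals $z_-$ on the walls, and vanishes for $z\ge\min(u,0)$. Also $\int(\partial_xw_1)^2\le E(u)$.

With $\theta_0=0.9$ and $\theta_1=0.91$, define
$$W(x,z)=\frac1{\theta_1-\theta_0}\int_{\theta_0}^{\theta_1}\theta\,w_1(x,z/\theta)\,d\theta.$$
Then $W=z_-$ on the walls, $W=1$ on the plate, and $W=0$ on the graph of $\theta_0u$. Jensen's inequality gives $\int W_x^2\le\theta_1^3E(u)\le0.76\,E(u)$.

For $z\ge0$ we have $W=0$. For $z<0$,
$$W_z=-\frac1{(\theta_1-\theta_0)z}\int_{\theta_0}^{\theta_1}\theta^2\,\partial_\theta\big[w_1(x,z/\theta)\big]\,d\theta.$$
Integrating by parts and using $0\le w_1\le z_-$ gives $|W_z|\le C$.

By Dirichlet's principle, $E(\theta_0u)\le0.76\,E(u)+C$. Inequality (2.4) with $\tilde u=\theta_0u$ now yields $0.1\int(-u)g(u)\ge0.24\,E(u)-C$. ∎

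**Lemma 5.2 (approximate steady states).** *Let $K^{-1}\le\lambda\le K$. Suppose $u\in\mathcal A$ satisfies*
$$u''=\lambda g(u)+f,\qquad\|f\|_2\le1,\qquad u\le K,\qquad\mathcal E(u)\le K.$$
*Then $1+u\ge1/C$ and $\|u\|_{H^2}+\|g(u)\|_{C^\beta}\le C$, with $\beta,C>0$ depending only on $K$.*

*Proof.* Multiply the equation by $-u$ and use Lemma 5.1:
$$\tfrac{12}5\lambda E(u)-C\le\|u'\|_2^2\le2K+2\lambda E(u).$$
So $E(u)$ and $\|u'\|_2$ are bounded.

Let $x_0$ be a minimum point of $u$. By symmetry assume $x_0\le0$. Since $g\ge0$, we have $u'(x)\le u'(x')+\sqrt{2L}$ for $x<x'$. Averaging over $x'\in(L/2,L)$ gives $u'\le C$ on $[-L,L/2]$. The Cauchy–Schwarz inequality in $z$ then gives
$$E(u)\ge\int_I\frac{dx}{1+u}\ge\int_0^{L/2}\frac{dy}{1+u(x_0)+Cy}.$$
This bounds $1+u(x_0)$ from below. Lemma 3.2 now bounds $\|u''\|_1$, and hence $\|u'\|_\infty$. Corollary 3.3 finishes the proof. ∎

**Proposition 5.3.** *The steady states with $K^{-1}\le\lambda\le K$ are bounded in some $C^{2,\beta}(\bar I)$ and uniformly separated from $-1$.*

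*Proof.* By Lemma 5.2 it suffices to bound $\mathcal E(u)$ from above. Put
$$H(x)=\tfrac12u'(x)^2+\lambda\int_{-1}^{u(x)}(\psi_z^2-\psi_x^2)\,dz.$$
The divergence theorem for $Z^\perp$ gives $H'=u'u''-\lambda u'g(u)=0$. So $H$ is constant, and integration over $I$ shows that $\mathcal E(u)\le2LH$.

Since $u$ is convex and $-1<u\le0$, we have $|u'|\le2/L$ on $[-L/2,L/2]$. Hence $\int_{-L/2}^{L/2}g(u)\le4/(\lambda L)$. Take a smooth $\varphi(x)$ supported in this interval with $\int\varphi^2=1$. Testing $\Delta\psi=0$ with $\varphi^2\psi$ gives
$$\int_{\Omega(u)}\varphi^2|\nabla\psi|^2\le2\int_I\varphi^2\sqrt{g(u)}\,\sqrt{1+u'^2}\,dx+4\int_{\Omega(u)}\varphi'^2\psi^2\le C.$$
Therefore $H=\int_I\varphi^2H\le C$. ∎

**End of the proof of Theorem A.** By Proposition 5.3 and Lemma 2.1 we may let $\lambda\uparrow\lambda^*$ in (4.1). Thus $\Lambda=(0,\lambda^*]$. Put $U^*=U_{\lambda^*}$ and fix $\lambda<\lambda^*$.

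Let $\mathcal C$ be the cone of even $u\in C^2(\bar I)$ with $u(\pm L)=0$ and $u'\ge0$ on $[0,L]$. For large $K$ set
$$O=\{u\in\mathcal C:\ \|u\|_{C^2}<K,\ \min(1+u)>1/K\},\qquad O_1=\{u\in O:\ \nu(u)<1\},$$
where $\nu(u)=\sup_{0<x\le L}u'(x)/(U^*)'(x)$. The functional $\nu$ is continuous on $\mathcal C$, because $(U^*)'(x)\ge cx$.

Define $S_\mu u$ by $(S_\mu u)''=\mu g(u)$ with zero boundary values. By Lemma 2.1, $(\mu,u)\mapsto S_\mu u$ is a continuous compact map $[0,\lambda^*+1]\times\bar O\to\mathcal C$. We use the normalization, additivity and homotopy invariance of the fixed point index $i$ relative to $\mathcal C$ [A, Theorem 11.1].

For large $K$, Proposition 5.3 excludes fixed points on $\partial O$ when $\lambda\le\mu\le\lambda^*+1$. For $\mu=\lambda^*+1$ there are no fixed points at all. Hence $i(S_\lambda,O)=0$.

Now suppose that $u=S_\mu u$ with $0\le\mu\le\lambda$ and $\nu(u)\le1$. Then $u\ge U^*$, and (4.3) gives $\nu(u)\le\lambda/\lambda^*<1$. Corollary 3.3 bounds $\|u\|_{C^2}$ independently of $K$. So for large $K$ all such fixed points lie in $O_1$, and none lies on $\partial O_1$. Hence $i(S_\lambda,O_1)=i(S_0,O_1)=1$.

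By additivity there is a steady state $V_\lambda$ with $\nu(V_\lambda)>1$. It differs from $U_\lambda$, since $\nu(U_\lambda)<1$.

Finally, suppose $1+V_\lambda\ge\kappa>0$ along a sequence $\lambda\to0$. By Lemma 3.2,
$$\|V_\lambda'\|_2^2\le\lambda\int_I g(V_\lambda)\le C\lambda\,(1+\|V_\lambda'\|_2^2).$$
So $\int g(V_\lambda)$ and $\|V_\lambda'\|_\infty$ stay bounded. Corollary 3.3 gives $\|V_\lambda''\|_\infty\le C\lambda$, which contradicts $\nu(V_\lambda)>1$. ∎

## 6. The evolution problem

Since $g\ge0$, every solution satisfies $-1<u\le\max u^0$. Apply (2.4) in both directions to $u(t)$ and $u(t')$, and let $t'\to t$. This gives $\frac d{dt}E(u)=-\int g(u)u_t$. We thus recover the known energy identity (cf. [LW14])

$$\frac d{dt}\mathcal E(u(t))=-\|u_t\|_2^2.\tag{6.1}$$

### Regularity

**Proposition 6.1.** *Suppose $\|u(t_0)\|_{H^2}\le K$, and suppose $1+u\ge\kappa$ and $\|u_x\|_2\le K$ on $[t_0,t_1)$. Then on this time interval*
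$$\|u(t)\|_{C^{1,\alpha}}\le C,\qquad\|u(t)\|_{W^2_q}\le C\big(1+\|u(t_0)\|_{W^2_q}\big),$$
*where $\alpha,C>0$ depend only on $K,\kappa,\lambda,q$.*

*Proof.* Let $m(r)=\sup_{t_0\le t<t_1}m_{u(t)}(r)$. By Lemma 3.2, $m\le C$.

Extend $u$ and $g(u)$ to $\mathbb R$ by odd reflections at the endpoints, and let $\mathcal G_\tau$ be the heat kernel. With $t'=\max(t_0,t-1)$,
$$u(t)=\mathcal G_{t-t'}*u(t')-\lambda\int_0^{t-t'}\mathcal G_\tau*g(u(t-\tau))\,d\tau.$$
The first term is bounded in $C^{1,1/2}$. For the second, partitioning $\mathbb R$ into intervals of length $\sqrt\tau$ gives

$$\|\partial_x^k\mathcal G_\tau*g\|_\infty\le C\tau^{-(k+1)/2}\,m(\sqrt\tau),\qquad k=0,1,2,\quad0<\tau\le1.\tag{6.2}$$

Let $r=|x-x'|\le1$. Use (6.2) with $k=0$ for $\tau<r^2$ and with $k=1$ for $\tau>r^2$. This yields

$$|u(t,x)-u(t,x')|\le Cr\Big(1+\int_r^1m(\rho)\,\frac{d\rho}\rho\Big).\tag{6.3}$$

We now alternate between (6.3) and Lemma 3.1.

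1. Since $m\le C$, condition (3.1) holds with $a=1$. Hence $m(r)\le C\ell(r)^{-c}$ for some $c\in(0,1)$.
2. Therefore (3.1) holds with $a=1-c$. Hence $m(r)\le C\exp(-c'\ell(r)^c)$.
3. Now $\int_0^1m(\rho)\,d\rho/\rho\le C$, so (3.1) holds with $a=0$. Hence $m(r)\le Cr^\alpha$ for some $\alpha\in(0,1/2]$.

Using (6.2) with $k=1$ for $\tau<r^2$ and $k=2$ for $\tau>r^2$, we obtain $|u_x(t,x)-u_x(t,x')|\le Cr^\alpha$. This is the first estimate.

By Lemma 2.1, $g(u(t))$ is bounded in $C^\beta(\bar I)$. It is therefore bounded in $W^\sigma_q(I)$ for $0<\sigma<\min(\beta,1/q)$. The Dirichlet heat semigroup maps $W_q^\sigma$ to $W^2_q$ with norm at most $C\tau^{\sigma/2-1}e^{-\omega\tau}$, for some $\omega>0$ (see [ELW14, §2]). This is integrable in $\tau$, so Duhamel's formula gives the second estimate. ∎

### Proof of Theorem B

Let $T=\infty$. By Lemma 5.1,
$$\frac12\frac d{dt}\|u\|_2^2=-\|u_x\|_2^2+\lambda\int_I(-u)g(u)\ge-2\mathcal E(u)-C.$$
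Since $u$ is bounded, the nonincreasing function $\mathcal E(u(t))$ cannot tend to $-\infty$. By (6.1),
$$e_n^2:=\int_n^\infty\|u_t\|_2^2\,dt\to0.$$
Choose $t_n\in[n,n+1]$ with $\|u_t(t_n)\|_2\le e_n$. By Lemma 5.2 there are $K,\kappa>0$ such that $\|u(t_n)\|_{H^2}\le K$ and $1+u(t_n)\ge2\kappa$ for all large $n$.

Consider the largest initial subinterval of $[t_n,t_n+2]$ on which $1+u\ge\kappa$ and $\|u_x\|_2\le K+1$. On it, Proposition 6.1 bounds $u$ in $C^{1,\alpha}$ independently of $n$. Also $\|u(t)-u(t_n)\|_2\le\sqrt2\,e_n$. By interpolation, $\|u(t)-u(t_n)\|_{C^1}\to0$ uniformly on this subinterval as $n\to\infty$.

For large $n$ the subinterval is therefore all of $[t_n,t_n+2]$. These intervals cover a half-line, so Proposition 6.1 gives the asserted uniform bounds. In particular, the orbit is precompact in $C^1$.

Every $C^1$ limit point of $u(t)$ as $t\to\infty$ is also a limit point of $u(t_n)$. By Lemma 2.1 we may pass to the limit in $u_{xx}(t_n)=\lambda g(u(t_n))+u_t(t_n)$. So the limit point is a steady state. By Theorem A this forces $\lambda\le\lambda^*$. ∎

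### Proof of Theorem C

In the rescaled variables, $\Gamma$ consists of the plate and the wall segments $\{\pm L\}\times[-1,-b]$, where $b=\min(1,2/(3\lambda))$.

**Lemma 6.2 (coercivity).** *If $u\in\mathcal A$ and $\operatorname{dist}(\operatorname{graph}u,\Gamma)\ge\delta>0$, then $\mathcal E(u)\ge c\|u'\|_2^2-C$, with $c,C>0$ depending only on $\delta,\lambda$.*

*Proof.* We may assume $\delta<\min(b,L)$. Then $1+u\ge\delta$, and $-u\le b-\delta/2$ within distance $\delta/2$ of the walls. Put $b_1=b-\delta/4$. Let $n\ge1$ be large, and put $y_0=\delta/(4n)$.

At the left wall write $y=x+L$ and $\zeta=-z$, and define
$$\Phi(y)=ny+\max_{[-L,\,-L+y]}(-u),\qquad0\le y\le y_0.$$
Then $\Phi(0)=0$, $\ 0\le\Phi\le b_1$ and $n\le\Phi'\le n+|u'|$. Let $d=\Phi^{-1}$ on $[0,\Phi(y_0)]$, and $d=y_0$ beyond. Thus $0\le d'\le1/n$.

Set $w_-=\zeta\,(1-y/d(\zeta))_+$ for $\zeta>0$, and $w_-=0$ otherwise. This Lipschitz function vanishes on the graph and equals $\zeta$ on the left wall. Where it is positive, $|\partial_yw_-|=\zeta/d$ and $|\partial_\zeta w_-|\le1+\zeta/(nd)$. Substituting $\zeta=\Phi(y)$ and integrating by parts, we get

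$$\int_{\Omega(u)}|\nabla w_-|^2\le\Big(1+\frac2{n^2}\Big)\int_0^1\frac{\zeta^2}{d(\zeta)}\,d\zeta+C\le\Big(1+\frac2{n^2}\Big)\frac13\int_0^{y_0}\frac{\Phi^3}{y^2}\,dy+C.\tag{6.4}$$

To estimate the last integral, let $\gamma(p)=p-2p^2/(3b_1)$ and $G(p)=\int_0^p\gamma$. For $0\le p\le b_1$ we have $G\ge0$ and
$$2G-\gamma^2=\frac{8p^3}{9b_1}-\frac{4p^4}{9b_1^2}\ge\frac{4p^3}{9b_1}.$$
Integrate the inequality $\Phi'^2\ge2\gamma(\Phi)\Phi'/y-\gamma(\Phi)^2/y^2$, treating the first term on the right by parts. This gives

$$\int_0^{y_0}\Phi'^2\,dy\ge\int_0^{y_0}\frac{2G(\Phi)-\gamma(\Phi)^2}{y^2}\,dy\ge\frac4{9b_1}\int_0^{y_0}\frac{\Phi^3}{y^2}\,dy.\tag{6.5}$$

Construct $w_+$ in the same way at the right wall, and let $w_0=(1-(1+z)/\delta)_+$. The function $\max(w_-,w_+,w_0)$ has the same boundary values as $1-\psi$. Combine Dirichlet's principle with (6.4), (6.5) and $\Phi'^2\le(1+1/n)u'^2+C(n)$. The two end intervals are disjoint, so
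$$E(u)\le\Big(1+\frac2{n^2}\Big)\Big(1+\frac1n\Big)\frac{3b_1}4\,\|u'\|_2^2+C(n,\delta).$$
Since $3\lambda b_1/4<1/2$, the lemma follows by fixing $n$ large. ∎

Now suppose that $T<\infty$ and that the conclusion of Theorem C fails. Then there are $\delta>0$ and $t_n\uparrow T$ with $\operatorname{dist}(\operatorname{graph}u(t_n),\Gamma)\ge2\delta$. By Lemma 6.2, $\mathcal E(u(t_n))$ is bounded below. Hence (6.1) gives $\int_0^T\|u_t\|_2^2\,dt<\infty$.

At any time when the distance is at least $\delta$, Lemma 6.2 and $\mathcal E(u(t))\le\mathcal E(u^0)$ give $\|u_x(t)\|_2\le C$. At such times $t\ge t_n$,
$$\|u(t)-u(t_n)\|_\infty^2\le C\|u(t)-u(t_n)\|_2\le C\sqrt{T-t_n}.$$
For large $n$ the right side is less than $\delta^2/4$. By continuity, the distance then stays above $\delta$ on all of $[t_n,T)$.

Thus $1+u\ge\delta$ on $[t_n,T)$, and Proposition 6.1 bounds $u$ in $W^2_q$ there. This contradicts (1.3). ∎

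The Corollary follows from Theorems B and C.
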